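\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Rainbow triangles and bounded colour classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many edges can an edge-coloured graph on $n$ vertices have, if no colour is used more than $k$ times and no triangle is rainbow? Aharoni, DeVos and Holzman answered this question, and found all the extremal graphs, for $n \ge 36k^{10}(k+1)^4$. We give a short, self-contained proof of their theorem, in which the structure of an extremal graph is read off from one double count. The proof needs only $n \ge 8k^3+400k$.
\end{abstract}

\maketitle

\section{Introduction}

The problem treated here grew out of a long-standing conjecture on digraphs:

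\begin{conjecture}[Caccetta-H\"aggkvist \cite{ch}]\label{chconj}
Let $n$ and $r$ be positive integers. If all out-degrees in an $n$-vertex digraph are at least $\frac{n}{r}$, then some directed cycle has at most $r$ edges.
\end{conjecture}

Aharoni proposed an undirected strengthening. All our graphs are finite and simple. In an \emph{edge-coloured graph} every edge receives one colour, and the edges of a given colour form a \emph{colour class}. A subgraph is \emph{rainbow} if no colour appears on it twice.

\begin{conjecture}[Aharoni, see \cite{adh}]\label{rainbowconj}
Let $n$ and $r$ be positive integers. If the edges of an $n$-vertex graph are coloured with $n$ colours, each used at least $\frac{n}{r}$ times, then some rainbow cycle has at most $r$ edges.
\end{conjecture}

One recovers Conjecture \ref{chconj} by colouring each directed edge with its tail. For work on Conjecture \ref{rainbowconj} see, e.g., \cite{cghi,hllx,hs}.

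The case $r=3$ led Aharoni, DeVos and Holzman \cite{adh} to study the densest graphs which can be coloured without a rainbow triangle when each colour may be used at most $k$ times. Their main theorem identifies these graphs when the number of vertices is large in terms of $k$. We know of no proof of it other than the original one. The purpose of this note is to give a simpler proof, which also lowers the required number of vertices from order $k^{14}$ to order $k^3$. It relies on no outside result.

\section{Two elementary lemmas}

Call an edge-coloured graph \emph{$k$-admissible} if it has no rainbow triangle and no colour class with more than $k$ edges. Both lemmas in this section are known, and both can be proved in a few lines. The first is obtained by a longer computation within the proof of \cite[Lemma 4.3]{adh}.

\begin{lemma}\label{nbhd}
In a $k$-admissible graph, the neighbourhood of a vertex $v$ spans at most $(k-1)d(v)$ edges.
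\end{lemma}

\begin{proof}
We count the triangles through $v$. Each of them has two edges of the same colour, at least one of which is incident with $v$, and these two edges determine the triangle. There are $d(v)$ choices for an edge at $v$, and then at most $k-1$ for another edge of its colour.
\end{proof}

Part (a) of the next lemma is used in \cite{adh}. Part (b) is a standard consequence of Gallai's decomposition theorem \cite{ga} (see Gy\'arf\'as-Simonyi \cite{gsi}), but it also follows at once from (a).

\begin{lemma}\label{tree}
Let $G$ be an edge-coloured graph with no rainbow triangle.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $T$ be a tree in $G$, and let $w \notin V(T)$ be adjacent to every vertex of $T$. If no edge from $w$ to $T$ has a colour used on $T$, then all edges from $w$ to $T$ have the same colour.
\item Every complete subgraph of $G$ has a monochromatic spanning tree. In particular, if $G$ is $k$-admissible then it contains no $K_{k+2}$.
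\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each edge $uv$ of $T$, the triangle $uvw$ forces $wu$ and $wv$ to have the same colour. The assertion follows because $T$ is connected.

(b) This is clear for at most two vertices. In a larger complete subgraph fix a vertex $w$, and by induction take a monochromatic tree $T$ spanning the other vertices. If some edge from $w$ to $T$ has the colour of $T$, add it to $T$. Otherwise the edges from $w$ to $T$ form a monochromatic spanning star, by (a).
\end{proof}

\section{The extremal graphs}\label{extremal}

As in \cite{adh}, let $g(n,k)$ denote the maximum number of edges in a $k$-admissible graph on $n$ vertices. The following construction is taken from the same paper.

Take disjoint nonempty sets $A$ and $B$, and split $B$ into \emph{blocks} of size at most $k$. Join every vertex of $A$ to every vertex of $B$, and make each block a clique. We call the result a \emph{$k$-join}. To colour it, order the vertices so that $A$ comes first, and colour an edge $uv$ with $u<v$ by the pair consisting of $u$ and the block of $v$. No colour is used more than $k$ times. In a triangle with vertices $u<v<w$, the vertices $v$ and $w$ lie in one block, so $uv$ and $uw$ have the same colour. Thus every $k$-join has a $k$-admissible colouring.

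Write $H^k_{a,b}$ for the $k$-join with $|A|=a$ and $|B|=b$ in which at most one block has fewer than $k$ vertices. If $b$ leaves remainder $r$ on division by $k$, then
\begin{equation}\label{sizeH}
|E(H^k_{a,b})| = ab+\frac{(k-1)b-r(k-r)}{2} \ge ab+\frac{(k-1)b-k^2}{2}.
\end{equation}

\begin{theorem}\label{main}
Let $k \ge 1$ and $n \ge 8k^3+400k$. Every $k$-admissible graph with $n$ vertices and $g(n,k)$ edges is isomorphic to $H^k_{a,n-a}$ for some $a$. In particular,
\[ g(n,k)=\max_{0<a<n}|E(H^k_{a,n-a})|. \]
\end{theorem}

Here, as in \cite{adh}, isomorphism refers to the underlying graphs; the colouring need not be unique, since small colour classes can be merged. Theorem 3.3 of \cite{adh} is the same statement for $n \ge 36k^{10}(k+1)^4$. That threshold is at least $576k^{10}$, so Theorem \ref{main} contains it for every $k$. Some assumption on $n$ is necessary, as the conclusion fails for $n=3k-1$ when $k \ge 2$ \cite[Example 3.5]{adh}.

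The proof in \cite{adh} deletes vertices until the minimum degree is large, studies a maximum cut of what remains, and then compensates for the deleted vertices. To show that one side of the cut is independent, it compares the average degrees of the two sides by counting pairs of trees, and then estimates the number of complete components. We also use a maximum cut, but we take it in the whole graph. A single inequality, property \ref{count} below, replaces both the reduction to large minimum degree and the analysis of average degrees.

Several ideas are borrowed. Property \ref{cut} uses the maximum degree argument of Erd\H{o}s \cite{e}, in the form given by F\"uredi \cite{f}. Property \ref{count} combines the counting of equally coloured pairs of edges, as in \cite[Lemma 2.2]{adh}, with a device familiar from lower bounds on the number of triangles (see Lov\'asz-Simonovits \cite{ls}): edges inside the sides of a cut are weighed against non-edges across it. The tree argument in \ref{components}, the use of $K_{k+2}$ as an obstruction, and the final rearrangement of blocks come from \cite{adh}.

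\section{Proof of Theorem \ref{main}}

For disjoint sets of vertices $X$ and $Y$, we write $e(X)$ for the number of edges inside $X$, and $e(X,Y)$ for the number of edges between $X$ and $Y$. The theorem will follow quickly from the next lemma.

\begin{lemma}\label{mainlemma}
Let $G=(V,E)$ be a $k$-admissible graph with $n \ge 8k^3+400k$ vertices and $m=g(n,k)$ edges, and let $\{X,Y\}$ be a partition of $V$ maximizing $e(X,Y)$. Then no component of $G[X]$ or $G[Y]$ has more than $k$ vertices, and one of $X,Y$ is independent.
\end{lemma}

\begin{proof}
Put $a=|X|$ and $b=|Y|$, where we may assume $a \le b$. The edges between $X$ and $Y$ are \emph{cut edges}, and the others are \emph{inner edges}. Let $D$ be the largest number of inner edges at a vertex. A \emph{missing pair} is a pair of non-adjacent vertices on opposite sides. Let $\mu=ab-e(X,Y)$ be the number of missing pairs, and let $\mu(v)$ be the number of those containing $v$.

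A \emph{cherry} is an unordered pair of cut edges $wu,wv$ of the same colour such that $uv \in E$. The inner edge $uv$ is its \emph{base}. A colour which appears on a cut edge is \emph{full} if its class consists of $k$ cut edges, every two of which form a cherry, and is \emph{deficient} otherwise. Let $s$ be the number of deficient colours.

We establish five properties, the last two of which are the assertions of the lemma.

\begin{enumerate}[label=(\arabic*), parsep=6pt, leftmargin=7mm]

\item\label{cut} $e(X,Y) \ge \frac{n^2}{4}-2kn$.

Let $N$ be the neighbourhood of a vertex of maximum degree, and let $M=V \setminus N$. A bipartite graph with all edges coloured differently is $k$-admissible, so $m \ge \lfloor n^2/4 \rfloor$. Hence
\[ m+e(M)-e(N)=\sum_{v \in M} d(v) \le |M|\,|N| \le \lfloor n^2/4 \rfloor \le m. \]
With Lemma \ref{nbhd} this gives $e(M) \le e(N) \le (k-1)n$, and therefore
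\[ e(X,Y) \ge e(M,N) \ge m-2(k-1)n \ge \tfrac{n^2}{4}-2kn. \]

\item\label{room} $a-k-2D \ge \frac{n}{4}$.

Since $e(X,Y)=\frac{n^2}{4}-(\frac{n}{2}-a)^2-\mu$, property \ref{cut} gives $a \ge \frac{n}{2}-\sqrt{2kn}$ and $\mu \le 2kn$. Take a vertex $v$ with $D$ neighbours on its own side. It has at least $D$ neighbours on the other side, or else moving it would enlarge the cut. So at least $D^2$ pairs of neighbours of $v$ are cut edges or missing pairs, and Lemma \ref{nbhd} yields $D^2 \le (k-1)n+\mu \le 3kn$. As $k \le \frac{n}{400}$, we obtain
\[ a-k-2D \ge \Big(\tfrac12-\tfrac{\sqrt2}{20}-\tfrac{1}{400}-\tfrac{\sqrt3}{10}\Big)n \ge \tfrac n4. \]

\item\label{count} $s+\frac12\mu n \le k^2n$.

We estimate the number $c$ of cherries in two ways. A cut edge belongs to at most $k-1$ cherries, and every deficient colour has a cut edge which belongs to fewer. Thus
\begin{equation}\label{upper}
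2c \le (k-1)ab-s.
\end{equation}

Now let $uv$ be an inner edge. Its ends have at least $a-\mu(u)-\mu(v)$ common neighbours $w$ on the other side. For fewer than $k$ of them, $wu$ or $wv$ has the colour of $uv$. For all the rest, $wu$ and $wv$ form a cherry, because $uvw$ is not rainbow. So $uv$ is the base of at least $a-k-\mu(u)-\mu(v)$ cherries. Summing over the $I=e(X)+e(Y)$ inner edges, we get
\[ c \ge I(a-k)-D\sum_{v \in V}\mu(v)=I(a-k)-2D\mu. \]
By extremality $ab-\mu+I=m \ge |E(H^k_{a,b})|$, so \eqref{sizeH} gives $2I \ge (k-1)b-k^2+2\mu$. Using \ref{room}, we conclude that
\begin{align*}
2c &\ge \big((k-1)b-k^2\big)(a-k)+2\mu(a-k-2D)\\
   &\ge (k-1)ab-k^2n+\tfrac12\mu n.
\end{align*}
Comparison with \eqref{upper} proves \ref{count}.

\item\label{components} No component of $G[X]$ or $G[Y]$ has more than $k$ vertices.

Otherwise one side contains a tree $T$ with $k$ edges. By \ref{count}, at most $\mu \le 2k^2$ vertices of the other side have a non-neighbour in $T$. At most $k^2$ vertices of that side are joined to $T$ by an edge whose colour is used on $T$. Since $a \ge \frac n4>3k^2$, that side has a vertex $w$ of neither kind. By Lemma \ref{tree}(a) the $k+1$ edges from $w$ to $T$ have one colour, which is impossible.

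\item\label{independent} One of $X,Y$ is independent.

Suppose that each side contains an edge. The edges of a full colour lie in a bipartite graph and meet pairwise, so they form a star, and the $k$ leaves of this star form a clique in one side. (If $k=1$, take either end as the leaf.) By Lemma \ref{tree}(b), this clique and an edge inside the other side do not span a $K_{k+2}$. Hence some leaf lies in a missing pair.

Thus every full colour appears on a cut edge which meets a missing pair. A missing pair meets at most $a+b=n$ cut edges, so there are at most $\mu n$ full colours. Every cut edge has a full or a deficient colour, so \ref{cut} and \ref{count} give
\[ \tfrac{n^2}{4}-2kn \le e(X,Y) \le k(s+\mu n) \le 2k^3n. \]
This means that $n \le 8k^3+8k$, a contradiction. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be $k$-admissible, with $n$ vertices and $g(n,k)$ edges. Lemma \ref{mainlemma} partitions its vertices into nonempty sets $A$ and $B$, where $A$ is independent and the components of $G[B]$ have at most $k$ vertices. Taking the vertex sets of these components as blocks, we see that $G$ is a spanning subgraph of a $k$-join. Every $k$-join has a $k$-admissible colouring, so by extremality $G$ is equal to this $k$-join.

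If two blocks had sizes $p \le q<k$, then moving a vertex from the first to the second would produce a $k$-join with $q-(p-1)>0$ more edges. So at most one block has fewer than $k$ vertices, and $G$ is isomorphic to $H^k_{|A|,|B|}$.
\end{proof}

\end{document}
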